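# Counting sheaves on a ruled surface in two ways: a short proof of Mozgovoy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy computed, in every rank, the generating series of sheaves on a ruled surface that are semistable on the generic fibre. His proof uses elementary transformations, the Hall algebra of $\mathbb P^1$ and Heine's $q$-Gauss summation. We replace all of this by a double count. Once a suitable kind of torsion is allowed, each sheaf has two canonical short exact sequences, and comparing them gives the formula.

## 1. Introduction

Let $\Bbbk$ be $\mathbb F_q$ or $\mathbb C$, and let $\mu$ be the point count or the virtual Poincaré polynomial, respectively. In both cases $q=\mu(\mathbb A^1)$. For a variety $X$ put $Z_X(t)=\sum_{j\ge0}\mu(\operatorname{Sym}^jX)t^j$.

Let $C$ be a smooth projective geometrically connected curve of genus $g$. Let $p:S\to C$ be the projectivization of a rank two vector bundle, and let $f$ be the class of a fibre. A torsion free sheaf $E$ on $S$ is *$f$-semistable* if $c_1(F)f/\operatorname{rk}F\le c_1(E)f/\operatorname{rk}E$ for all $0\ne F\subset E$. Let $\mathcal M_f(r,c_1,c_2)$ be the stack of such sheaves with the given rank and Chern classes, and put

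$$
\mathcal Z(r,c_1)=\sum_{c_2}\mu(\mathcal M_f(r,c_1,c_2))\,t^{r\Delta},\qquad r\Delta=c_2-\frac{r-1}{2r}c_1^2 .
$$

Define $\mathcal Z^\circ(r,c_1)$ in the same way using only locally free sheaves. Let $\operatorname{Bun}_{r,d}$ be the stack of vector bundles of rank $r$ and degree $d$ on $C$.

**Theorem** (Mozgovoy [M1, Theorem 1.1]). *Let $r\ge1$ and $c_1\in\operatorname{NS}(S)$. If $r\nmid c_1f$, then $\mathcal M_f(r,c_1,c_2)$ is empty for all $c_2$. Otherwise*

$$
\mathcal Z(r,c_1)=b_r\prod_{k\ge1}\prod_{i=-r}^{r-1}Z_C(q^{rk+i}t^k),\tag{1}
$$

$$
\mathcal Z^\circ(r,c_1)=b_r\prod_{k\ge1}\prod_{i=1}^{r-1}\frac{Z_C(q^{rk+i}t^k)}{Z_C(q^{rk-i}t^k)},\tag{2}
$$

*where*

$$
b_r=\mu(\operatorname{Bun}_{r,0})=\frac{\mu(\operatorname{Jac}C)}{q-1}\prod_{i=1}^{r-1}Z_C(q^i).
$$

### Previous work

Rank one is due to Göttsche [G] and rank two to Yoshioka [Y2]. Manschot conjectured the general formula [Ma, §4], and Mozgovoy proved it. His is the only proof for general rank that I know of.

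He first counts modifications of a vector bundle along one fibre. Elementary transformations of parabolic bundles turn this into a problem about a linear functional on the Hall algebra of $\mathbb P^1$. He solves that problem using a count of surjections onto line bundles, a commutator identity and the $q$-Gauss summation formula. He then globalizes with a power structure to get (2), and deduces (1).

### What is new

The contribution of this paper is the proof, which uses none of those steps and no result of [M1].

Call a sheaf $Q$ *negative* if it is supported on finitely many fibres and $p_*Q=0$. Consider all sheaves $E$ that are trivial on the generic fibre and whose torsion subsheaf $T$ is negative. Each has two canonical exact sequences,

$$
0\to T\to E\to F\to0,\qquad 0\to p^*G\to E\to Q\to0,
$$

with $F$ an $f$-semistable sheaf, $G$ a vector bundle on $C$, and $Q$ negative. In both sequences the extension class is arbitrary and $\operatorname{Ext}^2$ vanishes, so Riemann–Roch counts the extensions. Hence $\mathcal Z/b_r$ is a ratio of two specializations of the generating series of negative sheaves. That series does not depend on $r$, and the rank zero case of the second sequence computes it. The ratio telescopes to (1).

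Negative sheaves, and the second sequence for locally free $E$, appear in [M1], following [Y2]. Comparing two decompositions of one class of objects is the usual mechanism of wall-crossing; see for example [NY2] and [B2]. The new step is to allow negative torsion, which removes every condition on the extension class in the second sequence.

### Quoted formulas

We quote two classical formulas, both of which are also quoted in [M1].

**(I) Siegel's formula.** *For every $d$, the measure of $\operatorname{Bun}_{r,d}$ converges and equals*

$$
\frac{\mu(\operatorname{Jac}C)}{q-1}\,q^{(r^2-1)(g-1)}\prod_{i=2}^rZ_C(q^{-i}).
$$

See [HN, DR] over $\mathbb F_q$, and [BD, §6], [GHS, §1.1] over $\mathbb C$. The functional equation $Z_C(t)=(qt^2)^{g-1}Z_C(1/qt)$ of the rational function $Z_C$ turns this into the stated value of $b_r$.

**(II) Yoshioka's formula.** *For a rank $r$ vector bundle $E$ on a smooth projective surface $S$, the schemes of quotients of finite length $\ell$ satisfy*

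$$
\sum_{\ell\ge0}\mu(\operatorname{Quot}^\ell E)\,t^\ell=H(t):=\prod_{k\ge1}\prod_{i=1}^rZ_S(q^{rk-i}t^k).
$$

See [Y1, Theorem 0.4] over $\mathbb F_q$. Over $\mathbb C$ see [M2], where it is deduced from [R] and [NY1, Corollary 3.10]. We use (II) only to pass from (1) to (2), just as [M1] uses it to pass from (2) to (1).

## 2. Counting extensions

All sheaves are coherent. All stacks are algebraic and locally of finite type, with affine stabilizers. We use the standard conventions for their measures [BD, §2].

- Over $\mathbb F_q$, put $\mu(\mathcal X)=\sum_x1/|\operatorname{Aut}x|$, summed over isomorphism classes in $\mathcal X(\mathbb F_q)$. Call $\mathcal X$ *measurable* if the sum converges. Measures lie in $\Lambda=\mathbb R$.
- Over $\mathbb C$, extend $\mu$ to stacks of finite type by additivity and $\mu([Y/\mathrm{GL}_m])=\mu(Y)/\mu(\mathrm{GL}_m)$. Call $\mathcal X$ *measurable* if it has open substacks $U_j$ of finite type with $\dim(\mathcal X\setminus U_j)\to-\infty$. Then put $\mu(\mathcal X)=\lim\mu(U_j)$ in $\Lambda=\mathbb Q((q^{-1/2}))$.

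Products, finite disjoint unions and open substacks of measurable stacks are measurable. A morphism of finite type that is an equivalence on groupoids of $\Bbbk$-points preserves measurability and measure. Over $\mathbb C$ this holds because it is an isomorphism on suitable strata [B1, Lemma 3.2].

The next two lemmas are standard. The second is a form of the Cohen–Lenstra count of finite modules.

**Lemma 1.** *Let $\mathcal X,\mathcal Y$ be measurable stacks parametrizing sheaves on $S$, or on $C$. Suppose that $\operatorname{Ext}^2(Y,X)=0$ and $\chi(Y,X)=\chi$ for all $X\in\mathcal X$ and $Y\in\mathcal Y$. Then the stack of extensions $0\to X\to E\to Y\to0$ is measurable, with measure $q^{-\chi}\mu(\mathcal X)\mu(\mathcal Y)$.*

*Proof.* Its fibre over $(X,Y)$ is $[\operatorname{Ext}^1(Y,X)/\operatorname{Hom}(Y,X)]$, which has measure $q^{-\chi}$. Over $\mathbb F_q$, sum over $(X,Y)$.

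Over $\mathbb C$, the vanishing of $\operatorname{Ext}^2$ shows that the relative $R\operatorname{Hom}(Y,X)$ is locally a complex $V^0\to V^1$ of vector bundles on $\mathcal X\times\mathcal Y$. The stack of extensions is the vector bundle stack $[V^1/V^0]$, of rank $-\chi$. Its measure is $q^{-\chi}$ times that of the base [GHS, Proposition 3.1 and Lemma 3.3]. ∎

Suppose that a class of sheaves consists of all such extensions, and that $E$ determines its subsheaf $X$. Then forgetting the subsheaf is an equivalence on $\Bbbk$-points. It is of finite type once the Chern classes of $X$ and $Y$ are fixed, since Quot schemes are. So Lemma 1, summed over those Chern classes, gives the measure of the class. Every such sum below is finite.

Let $P_a$ be the measure of the stack of torsion sheaves of degree $a$ on $C$, and put $P(x)=\sum_{a\ge0}P_ax^a$.

**Lemma 2.** $P(qx)=Z_C(x)P(x)$.

*Proof.* The pairs $(G,s)$, with $G$ torsion of degree $a$ and $s\in H^0(G)$, have measure $q^aP_a$. The kernel of $s:\mathcal O_C\to G$ is the ideal of an effective divisor $D$. So a pair is the same as a divisor $D$ together with an extension $0\to\mathcal O_D\to G\to G'\to0$, where $G'$ is torsion. Since $\chi(G',\mathcal O_D)=0$, Lemma 1 gives $q^aP_a=\sum_j\mu(\operatorname{Sym}^jC)P_{a-j}$. ∎

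## 3. Negative sheaves

Let $\mathcal O(1)$ be the relative hyperplane bundle. We write $p_*E(j)$ for $p_*(E\otimes\mathcal O(j))$, and likewise for $R^1p_*$. For any sheaf $G$ on $C$, the projection formula gives

$$
p_*p^*G=G,\qquad R^1p_*p^*G=0,\qquad Rp_*\big((p^*G)(-1)\big)=0.\tag{3}
$$

In particular $p^*$ is fully faithful. Locally over $C$, the Euler sequence gives, for any sheaf $E$ on $S$, an exact sequence

$$
0\to E(j-1)\to E(j)^{\oplus2}\to E(j+1)\to0.\tag{4}
$$

Thus $p_*E(-1)$ embeds locally in $(p_*E)^{\oplus2}$, and it vanishes if $p_*E$ does.

The following lemma is a special case of Beilinson's resolution. We prove it by the Castelnuovo–Mumford argument.

**Lemma 3.** *A sheaf $E$ on $S$ satisfies $p_*E(-1)=0$ if and only if there is an exact sequence*

$$
0\to p^*G\to E\to Q\to0\qquad\text{with }p_*Q=0 .
$$

*The sequence is unique: $G=p_*E$, and the first map is the evaluation map.*

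*Proof.* Given such a sequence, we have $p_*Q=p_*Q(-1)=0$. Then (3) gives $p_*E(-1)=0$ and $G=p_*E$, and adjunction identifies the first map.

Conversely, suppose $p_*E(-1)=0$. Let $K$, $I$ and $Q$ be the kernel, image and cokernel of $p^*p_*E\to E$. This map becomes an isomorphism after applying $p_*$, so $p_*K=0$. Also, by (3),

$$
R^1p_*K(-1)\cong p_*I(-1)\subset p_*E(-1)=0 .
$$

Apply (4) to $K$. Since $R^2p_*=0$, induction gives $R^1p_*K(j)=0$ for all $j\ge-1$. Hence $p_*K(j)^{\oplus2}\to p_*K(j+1)$ is onto for $j\ge0$, and so $p_*K(j)=0$ for all $j\ge0$. As $\mathcal O(1)$ is relatively ample, $K=0$. Finally, $p_*Q=0$ by (3). ∎

A sheaf has *type* $(d,n)$ if $c_1=df$ in $\operatorname{NS}(S)$ and $c_2=n$. Since $f^2=0$, its Chern character is then $(\operatorname{rk},df,-n)$, so types add in exact sequences. The sheaf $p^*G$ has type $(\deg G,0)$.

Let $Q$ be a negative sheaf, of type $(d,n)$. Then $Q(-1)$ is negative of type $(d,n+d)$. Since $K_Sf=-2$, Riemann–Roch gives, for any sheaf $E$ of rank $r\ge0$ with $c_1(E)f=0$,

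$$
-\chi(E,Q)=r(n-d),\qquad-\chi(Q,E)=r(n+d).\tag{5}
$$

In particular $n-d=-\chi(Q)=h^1(Q)\ge0$. A nonzero sheaf with finite support has sections, so it is not negative. Therefore

$$
1\le d\le n\qquad\text{if }Q\ne0.\tag{6}
$$

The sheaf $Q\otimes\omega_S$ is negative too, because $\omega_S\cong\mathcal O(-2)$ locally over $C$. So for $F$ torsion free on $S$ and any $G$ on $C$, Serre duality gives

$$
\begin{aligned}
\operatorname{Ext}^2(F,Q)^*&=\operatorname{Hom}(Q,F\otimes\omega_S)=0,\\
\operatorname{Ext}^2(Q,p^*G)^*&=\operatorname{Hom}\big(G,p_*(Q\otimes\omega_S)\big)=0 .
\end{aligned}\tag{7}
$$

Let $\mathcal N_{d,n}$ be the stack of negative sheaves of type $(d,n)$. Among rank zero sheaves of that type, it is defined by the open condition $H^0(Q)=0$.

**Lemma 4.** *The stacks $\mathcal N_{d,n}$ are measurable, and*

$$
N(u,t):=\sum_{d,n}\mu(\mathcal N_{d,n})\,u^dt^n=\prod_{k\ge1}P(ut^k).
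$$

*Proof.* Apply Lemma 3 to $Q(1)$. It says that the negative sheaves $Q$ are exactly the extensions

$$
0\to(p^*G)(-1)\to Q\to Q'(-1)\to0
$$

with $G$ torsion on $C$ and $Q'$ negative, and that $Q$ determines the sequence. Here $\operatorname{Ext}^2$ vanishes by (7), and $\chi=0$ by (5).

If $G$ has degree $a$ and $Q'$ has type $(d',n')$, then $Q$ has type $(d,n)=(a+d',\,a+d'+n')$. By (6), $n'<n$ unless $Q=0$. So Lemma 1 gives measurability, by induction on $n$, together with the identity

$$
N(u,t)=P(ut)\,N(ut,t).
$$

Now iterate, noting that $N(ut^m,t)\equiv1\pmod{t^m}$ by (6). ∎

## 4. Proof of the theorem

### Step 1. Reduction to a trivial generic fibre

Write $E_\eta$ for the restriction of $E$ to the generic fibre $\mathbb P^1_{\Bbbk(C)}$. Every subsheaf of $E_\eta$ is $F_\eta$ for some $F\subset E$, and $\deg F_\eta=c_1(F)f$. So a torsion free sheaf $E$ of rank $r$ is $f$-semistable if and only if $E_\eta$ is semistable, that is, $E_\eta\cong\mathcal O(a)^{\oplus r}$ for some $a$. This forces $c_1f=ra$, which proves the emptiness statement.

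Twisting by $\mathcal O(-a)$ preserves $\Delta$ and local freeness. We may therefore assume $a=0$. Then $c_1=df$ for some $d$, and $r\Delta=c_2$.

Fix $r\ge1$. Among the sheaves $E$ of type $(d,n)$ with $E_\eta\cong\mathcal O^{\oplus r}$, consider the stacks

$$
\mathcal M_{d,n}=\{E\text{ is torsion free}\}\ \subset\ \mathcal A_{d,n}=\{p_*E\text{ is torsion free}\}.
$$

Thus $\mathcal M_{d,n}=\mathcal M_f(r,df,n)$. We omit the subscripts when the type is not specified.

Both stacks are open in the stack of all sheaves. Indeed, torsion freeness of $E$ is an open condition. Triviality of $E_\eta$ means that $E$ is locally free near some geometric fibre and trivial on it, which is open. Torsion freeness of $p_*E$ means that $H^0(E\otimes p^*L)=0$ for some line bundle $L$ on $C$, which is also open.

Define

$$
A(u,t)=\sum_{d,n}\mu(\mathcal A_{d,n})u^dt^n,\qquad M(u,t)=\sum_{d,n}\mu(\mathcal M_{d,n})u^dt^n,\qquad\delta(u)=\sum_{d\in\mathbb Z}u^d .
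$$

Step 2 will show that the coefficients of $A$ and $M$ exist.

### Step 2. The first count

Let $E\in\mathcal A$. The sheaf $p_*E(-1)$ is generically zero and embeds locally in the torsion free sheaf $(p_*E)^{\oplus2}$, so it vanishes. Lemma 3 gives a unique sequence

$$
0\to p^*G\to E\to Q\to0
$$

with $p_*Q=0$. Here $G=p_*E$ is a vector bundle of rank $r$. The first map is an isomorphism on the generic fibre, so $Q$ is negative. Conversely, for any rank $r$ bundle $G$ and any negative $Q$, every such extension has $E_\eta\cong\mathcal O^{\oplus r}$ and $p_*E=G$, so it lies in $\mathcal A$.

By Lemma 1, (5)–(7) and (I), the stack $\mathcal A_{d,n}$ is measurable, and

$$
\mu(\mathcal A_{d,n})=\sum_{e=0}^nq^{r(n+e)}\mu(\operatorname{Bun}_{r,d-e})\,\mu(\mathcal N_{e,n}).
$$

Equivalently,

$$
A(u,t)=b_r\,\delta(u)\,N(q^ru,q^rt).\tag{8}
$$

By (6), $\mathcal A_{d,n}$ is empty for $n<0$. Its open substack $\mathcal M_{d,n}$ is therefore also measurable, and empty for $n<0$.

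### Step 3. The second count

Let $E$ be any sheaf with $E_\eta\cong\mathcal O^{\oplus r}$. Its torsion subsheaf $T$ is supported on finitely many fibres. So $p_*T$ is torsion, while $p_*(E/T)$ is torsion free. Hence $p_*T$ is the torsion subsheaf of $p_*E$, and $E\in\mathcal A$ if and only if $T$ is negative.

The sheaves in $\mathcal A$ are thus exactly the extensions

$$
0\to T\to E\to F\to0
$$

with $T$ negative and $F\in\mathcal M$, and $E$ determines the sequence. By Lemma 1 and (5)–(7),

$$
\mu(\mathcal A_{d,n})=\sum_{0\le e\le m\le n}q^{r(m-e)}\mu(\mathcal N_{e,m})\,\mu(\mathcal M_{d-e,n-m}).
$$

Equivalently,

$$
A(u,t)=M(u,t)\,N(q^{-r}u,q^rt).\tag{9}
$$

### Step 4. Comparison

The series $A$, $M$ and $\delta$ are power series in $t$ whose coefficients are two-sided series in $u$. Such series form a module over the ring $\Lambda[u][[t]]$. By (6), both series $N(q^{\pm r}u,q^rt)$ are units of this ring, so we may divide. Equations (8) and (9), then Lemma 4, then Lemma 2 give

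$$
\begin{aligned}
M(u,t)&=b_r\,\delta(u)\,\frac{N(q^ru,q^rt)}{N(q^{-r}u,q^rt)}\\
&=b_r\,\delta(u)\prod_{k\ge1}\frac{P(q^{rk+r}ut^k)}{P(q^{rk-r}ut^k)}\\
&=b_r\,\delta(u)\prod_{k\ge1}\prod_{i=-r}^{r-1}Z_C(q^{rk+i}ut^k).
\end{aligned}
$$

Since $u\,\delta(u)=\delta(u)$, we may put $u=1$ in the last product. Taking the coefficient of $u^d$ proves (1).

### Step 5. Locally free sheaves

A torsion free sheaf $F$ has finite colength $\ell$ in the vector bundle $E=F^{\vee\vee}$. The two sheaves have the same generic fibre and the same $c_1$, and $c_2(F)=c_2(E)+\ell$. So giving $F\in\mathcal M_{d,n}$ is equivalent to giving an integer $0\le\ell\le n$, a locally free $E\in\mathcal M_{d,n-\ell}$, and a point of $\operatorname{Quot}^\ell E$. By (II),

$$
\mathcal Z(r,df)=H(t)\,\mathcal Z^\circ(r,df).
$$

Over $\mathbb C$ this uses (II) for a family of bundles, which is justified as follows. Passing to $\mathrm{GL}_m$-torsors over strata, we may assume that the base is a variety $B$. Partition $S\times B$ into finitely many locally closed sets, each having a neighbourhood on which the family is trivial. Split each quotient into its summands supported on these sets. This identifies the relative Quot scheme piecewise with $B\times\operatorname{Quot}^\ell(\mathcal O_S^{\oplus r})$.

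Finally, $Z_S(x)=Z_C(x)Z_C(qx)$. Fix $k$ and write $z_i=Z_C(q^{rk+i}t^k)$. The $k$-th factor of (1) divided by the $k$-th factor of $H(t)$ is

$$
\frac{\prod_{i=-r}^{r-1}z_i}{\prod_{i=1}^rz_{-i}\,z_{1-i}}=\prod_{i=1}^{r-1}\frac{z_i}{z_{-i}} .
$$

This proves (2) and completes the proof of the theorem. ∎
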